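# A short proof that correlated random geometric graphs can be matched in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Jiao, Li and Li proved that two correlated dense random geometric graphs can be matched exactly in polynomial time, at every fixed positive correlation, once the dimension is at least polylogarithmic. We give a short proof. The algorithm guesses a constant number of matched vertices and runs a linear matrix iteration. One elementary moment bound controls this iteration in all dimensions. The algorithm is deterministic, and the required power of $\log n$ is an absolute constant.

## 1. Introduction

Let $\mu$ be the uniform measure on the unit sphere of $\mathbb R^d$. Let $P$ be the law of $(u,v)$, where $u\sim\mu$ and $v$ is uniform among the unit vectors with $\langle u,v\rangle=\rho$. Draw $\xi_i=(u_i^A,u_i^B)$, $i\le n$, independently from $P$. Choose $\tau$ so that each cap $\{z:\langle x,z\rangle\ge\tau\}$ has measure $p$. For a hidden permutation $\pi_*$, we observe the adjacency matrices with zero diagonal and
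$$A_{ij}=\mathbf 1\{\langle u_i^A,u_j^A\rangle\ge\tau\},\qquad B_{\pi_*(i)\pi_*(j)}=\mathbf 1\{\langle u_i^B,u_j^B\rangle\ge\tau\}\qquad(i\ne j).$$

**Theorem.** *Fix $p_0\in(0,1/2]$ and $\rho\in(0,1]$. There are a constant $C=C(p_0,\rho)$ and a deterministic algorithm that takes $(n,d,p,\rho,A,B)$, runs in time $O(n^C)$, and returns $\pi_*$ with probability $1-o(1)$. This holds uniformly over $p\in[p_0,1-p_0]$, $d\ge(\log n)^{4000}$ and $\pi_*$.*

As in [HJLL], time counts operations on real numbers and $\tau$ is treated as known. Constants are not optimized.

**Previous work.** The main theorem of Huang, Jiao, Li and Li [HJLL] is this statement with a randomized algorithm and with an exponent $L(p_0,\rho)$ in place of $4000$. To my knowledge theirs is the only previous proof. Their complementary low-degree lower bound is not considered here. Earlier, Ding and Li [DL1, DL2] handled every fixed correlation for Wigner matrices and dense Erdős–Rényi graphs. Niu, Schramm and Xu [NSX] treated a Gaussian model with observed Gram matrices, when $\rho^4$ exceeds Otter's constant.

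The proof in [HJLL] counts self-avoiding paths by color coding and analyzes two ranges of $d$ separately. For large $d$ it uses spherical harmonics, hypercontractivity and an entropy comparison with Erdős–Rényi graphs. For smaller $d$ it uses a spectral embedding, a cubic harmonic correction, tensor estimates and two diagram expansions. Each range has its own tail bound for bilinear forms, and a last stage repairs an approximate matching.

**What is new.** Three changes replace this machinery.

1. A single moment bound (Lemma 4) serves all dimensions. It allows walks to intersect themselves and controls all scores at once. This removes color coding, the bilinear tail bounds and the repair stage.
2. Each step of a walk is weighted by a product of a *large odd* number of edges to the guessed vertices, called seeds. Vertices visited only once are the main obstacle in the moment method. This product suppresses them, by parity in low dimension and by acting as a random sign in high dimension.
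3. The same random sign suppresses estimation errors. In low dimension it is therefore enough to read angles off Hamming distances between neighborhoods.

**Borrowed ideas.** Amplifying a constant number of guessed seeds is due to [DL1, DL2]; compare the guessing trick of [AKS]. Seed-decorated paths of length $\Theta(\log\log n)$, and estimating the geometry when $d$ is small, come from [HJLL]. The papers [DL2, HJLL] also select among candidates by edge overlap. Iterations of the form $X\mapsto AXB$ are classical in network alignment [SXB]. We encode walks in the manner of [FK] and apply Hölder's inequality as in [J]. For hemispheres, Lemma 1 is the familiar random hyperplane identity.

## 2. The algorithm

Put $\ell=\log n$, $q=3001$ and $r_0=\rho^2e^{-1/p_0}/7$. Let $V=2\lceil\varepsilon\log\ell\rceil$ and $K=\lceil 2e^{576/\varepsilon}\rceil$. For a small enough constant $\varepsilon=\varepsilon(p_0,\rho)>0$ and large $n$,
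$$(400\,r_0^{-q-2})^V\le\ell,\qquad (2/K)^{V/24}\le\ell^{-48}.\tag{1}$$
Call the dimension *high* if $d>n^{1/24}$ and *low* otherwise. Define
$$\chi(t)=\max(-1,\min(1,t)),\qquad \Psi(\theta)=\frac1\pi\int_0^\theta\Big(1-\frac{\tau^2}{\cos^2(t/2)}\Big)_+^{(d-2)/2}dt .$$

Let $N=n-qK-1$. The vertices $N+1,\dots,n$ of $A$ are the *seeds*. Split them into a block $Q_0$ of size one and blocks $Q_1,\dots,Q_K$ of size $q$. For every injective guess of the seeds' partners in $B$, number the vertices of $B$ so that each seed and its guessed partner have the same number. Then do the following.

**Step 1.** For each $G\in\{A,B\}$, form an $n\times n$ matrix $\hat k^G$.

- In high dimension, $\hat k^G_{ij}=(G_{ij}-p)\mathbf 1\{i\ne j\}$.
- In low dimension, for $i\le n$ and $l\le N$, let $\hat\theta_{il}$ be the multiple of $1/N$ in $[0,2\pi/3]$ at which $\Psi$ is closest to $\frac1N\#\{j\le N:G_{ij}\ne G_{lj}\}$. In case of a tie take the smallest. Put
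$$\hat u_i=\sqrt{d/N}\,(\cos\hat\theta_{il})_{l\le N},\qquad \hat k^G_{ij}=\sqrt d\,\big(\langle\hat u_i,\hat u_j\rangle-\mathbf 1\{i=j\}\big).$$

**Step 2.** Let $\hat H^G=(\hat k^G_{ij})_{i,j\le N}$. Define vectors in $\mathbb R^N$ by $\hat\sigma_a^G(i)=\prod_{s\in Q_a}\chi(\hat k^G_{is})$ for $0\le a\le K$. With $\circ$ denoting the entrywise product, compute $\hat X_V$ from
$$\hat S=\frac1K\sum_{a=1}^K\hat\sigma_a^A(\hat\sigma_a^B)^\top,\qquad \hat X_0=\hat\sigma_0^A(\hat\sigma_0^B)^\top,\qquad \hat X_{t+1}=\frac1N\,\hat H^A(\hat S\circ\hat X_t)\hat H^B.\tag{2}$$

**Step 3.** Send each seed to its guessed partner and each $i\le N$ to a maximizer of $j\mapsto(\hat X_V)_{ij}$. If this map is a bijection, keep it as a candidate.

Finally, output a candidate $\omega$ that maximizes
$$\operatorname{val}(\omega)=\min_i\sum_{l\ne i}(A_{il}-p)(B_{\omega(i)\omega(l)}-p),$$
or any permutation if there is no candidate.

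There are at most $n^{qK+1}$ guesses, and each costs $O(Vn^3)$ operations. We need $\Psi$ only to within $O(1/N)$, which a Riemann sum of its monotone integrand provides. So the running time is polynomial.

### Notation for the analysis

The algorithm commutes with relabeling $B$, except for ties among maximizers, which will not occur on the success event. So assume $\pi_*=\mathrm{id}$. Until Section 7 we consider only the correct guess.

Let $h(x,y)=\mathbf 1\{\langle x,y\rangle\ge\tau\}-p$. Put $k=h$ in high dimension and $k(x,y)=\sqrt d\,\langle x,y\rangle$ in low dimension. Let $\bar k(x,y)=\chi(k(x,y))$. For pairs $\xi=(u^A,u^B)$ and $\xi'=(u'^A,u'^B)$ define
$$k^G(\xi,\xi')=k(u^G,u'^G),\qquad \sigma_a^G(\xi)=\prod_{s\in Q_a}\bar k(u_s^G,u^G),\qquad S(\xi,\xi')=\frac1K\sum_{a=1}^K\sigma_a^A(\xi)\sigma_a^B(\xi').$$
Evaluating at $\xi_1,\dots,\xi_N$ gives vectors $\sigma_a^G$, a matrix $S$, and matrices $H^G_{ij}=k^G(\xi_i,\xi_j)\mathbf 1\{i\ne j\}$.

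Define $X_t$ by (2) without hats. In high dimension $\hat X_t=X_t$. Define also
$$Y_0=X_0,\qquad Y_{t+1}=\frac1N\,H^A\operatorname{Diag}(S\circ Y_t)\,H^B,$$
where $\operatorname{Diag}$ sets the off-diagonal entries to zero. We will show that $Y_V$ is close to a positive multiple of the identity, that $X_V$ is close to $Y_V$, and that $\hat X_V$ is close to $X_V$.

Throughout, $n$ is large and implied constants depend only on $p_0$ and $\rho$. We write $\|\cdot\|_{\max}$ for the largest absolute entry, and put
$$\delta=\min(d,n)^{-1/4}\le\ell^{-1000},\qquad m=2\lceil\ell\rceil.$$
"W.h.p." means with probability $1-o(1)$, uniformly in $p$ and $d$. An event is *very likely* if it fails with probability at most $e^{-\ell^2}$. Polynomially many very likely events hold together w.h.p.

## 3. Geometric facts

Besides the scalar inequalities of Hoeffding and Bernstein [Ve, Ch. 2], we use the following textbook facts. Let $\Theta$ be Haar distributed on $SO(d)$.

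- **(F1)** If $f$ is $1$-Lipschitz in Frobenius norm, then $\mathbb P(|f(\Theta)-\mathbb Ef(\Theta)|\ge t)\le2e^{-cdt^2}$ for an absolute $c>0$ [Me, Ch. 5].
- **(F2)** As $d\to\infty$, the top left $2\times2$ block of $\sqrt d\,\Theta$ converges in law to independent standard normals. The even moments of each entry are at most those of a standard normal [Me, Ch. 2].
- **(F3)** There is a set of at most $9^d$ unit vectors such that every symmetric $d\times d$ matrix $W$ satisfies $\|W\|\le2\max_x|x^\top Wx|$, the maximum being over this set [Ve, Ch. 4].

**Lemma 1.** *The caps around two unit vectors at angle $\theta$ have a symmetric difference of measure $\Psi(\theta)$. Moreover $\Psi'\le1/\pi$, and $\Psi'$ is at least a positive constant on $[0,2\pi/3]$.*

*Proof.* By reflecting and taking complements, assume $\tau\ge0$. Project $z\sim\mu$ to a plane containing the two vectors. The projection has a uniform direction and an independent length $R$, with $\mathbb P(R>t)=(1-t^2)_+^{(d-2)/2}$. Given $R$, the caps become arcs of angular length $\Lambda=2\arccos\min(1,\tau/R)\le\pi$, with centers $\theta$ apart. Their symmetric difference has length $2\min(\theta,\Lambda)$. So the measure is $\frac1\pi\int_0^\theta\mathbb P(\Lambda>t)\,dt=\Psi(\theta)$.

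Chebyshev's inequality gives $d\tau^2\le1/p_0$. The bounds on $\Psi'$ now follow from its formula. ∎

**Lemma 2.** *Let $\kappa$ be one of $h,k,\bar k$.*

*(a) The integral $r_\kappa=\int\kappa(x,u)\kappa(y,v)\,dP(u,v)$ is the same for all unit $x,y$ with $\langle x,y\rangle=\rho$, and $r_0\le r_\kappa\le1$.*

*(b) Fix a function $\phi$ on pairs with $|\phi|\le1$, and put*
$$F_0(x)=\int\kappa(x,u)\,\phi(u,v)\,dP,\qquad F(x,y)=\int\kappa(x,u)\kappa(y,v)\,\phi(u,v)\,dP.$$
*For independent $x,y\sim\mu$, very likely $|F_0(x)|\le\delta$ and $|F(x,y)|\le\delta$. For $(x,y)\sim P$, very likely $|F(x,y)-r_\kappa\int\phi\,dP|\le\delta$.*

*Proof.* Each $\kappa(x,\cdot)$ has mean zero and $L^2(\mu)$ norm at most one. Also, $P$ is the law of $(\Theta e,\Theta e')$ for fixed unit vectors $e,e'$ in the first coordinate plane with $\langle e,e'\rangle=\rho$.

(a) Constancy follows from rotation invariance, and $r_\kappa\le1$ from Cauchy–Schwarz. By (F2), $\sqrt d\,(\langle e,\Theta e\rangle,\langle e',\Theta e'\rangle)$ converges, with bounded moments, to a standard normal pair $(Z,Z')$ with correlation $\rho^2$. So every limit point of $r_\kappa$ equals $\operatorname{Cov}(f(Z),f(Z'))$, where $f(t)$ is $t$, $\chi(t)$, or $\mathbf 1\{t\ge z\}$ with $z^2\le1/p_0$. All terms in the Hermite expansion of this covariance are nonnegative. The first is
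$$\rho^2(\mathbb E\,Zf(Z))^2\ge\rho^2e^{-1/p_0}/(2\pi)>r_0.$$

(b) Lemma 1 gives $\|h(x,\cdot)-h(x',\cdot)\|_1\le|x-x'|$. The linear kernel and its clipped version satisfy $\|\kappa(x,\cdot)-\kappa(x',\cdot)\|_2\le|x-x'|$. Hence $F_0$ and $F$ are $1$-Lipschitz in each argument. For $x\sim\mu$ and fixed $y$, both $F_0(x)$ and $F(x,y)$ have mean zero. By (a), $F(\Theta e,\Theta e')$ has mean $r_\kappa\int\phi\,dP$. Apply (F1), noting that $d\delta^2\ge\sqrt d\ge\ell^{2000}$. ∎

For the bounded kernels $\kappa\in\{h,\bar k\}$, let $\Gamma_\kappa(y,y')=\int\kappa(y,z)\kappa(y',z)\,d\mu(z)$. The bound on $F_0$ shows that
$$|\Gamma_\kappa(y,y')|\le\delta\quad\text{is very likely for independent }y,y'\sim\mu.\tag{3}$$
Averaging over the latent vectors of any set $Q$ of seeds gives
$$\mathbb E\prod_{s\in Q}\bar k(u^G_s,y)\,\bar k(u^G_s,y')=\Gamma_{\bar k}(y,y')^{|Q|}.\tag{4}$$
This is the sense in which a product of many seed edges acts as a random sign.

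## 4. The signal

Put $\lambda=r_k\,r_{\bar k}^{\,q}$. By (1) and Lemma 2(a), $r_{\bar k}\lambda^V\ge1/\ell$.

**Lemma 3.** *W.h.p., $\|Y_V-r_{\bar k}\lambda^VI\|_{\max}\le\ell^{-2}$.*

*Proof.* Let $\phi$ be a function determined by the seeds, with $|\phi|\le1$. W.h.p., for all $i,j\le N$,
$$\frac1N\sum_lH^A_{il}\,\phi(\xi_l)\,H^B_{lj}=r_k\mathbf 1\{i=j\}\int\phi\,dP+O(\delta),\qquad \frac1N\sum_l|H^A_{il}H^B_{lj}|\le2.\tag{5}$$
Indeed, condition on the seeds and on $\xi_i,\xi_j$. The terms with $l\in\{i,j\}$ vanish. The others are independent and bounded by $n^{1/24}$. They have mean $F(u_i^A,u_j^B)$ in the first sum and mean at most one in the second. Hoeffding's inequality and Lemma 2(b) give (5).

Take $\phi_0(\xi)=S(\xi,\xi)$ and $\phi_1=\phi_0\sigma_0^A\sigma_0^B$. Applying Lemma 2(b) to $\bar k$, one seed at a time, gives w.h.p.
$$\int\phi_0\,dP=r_{\bar k}^{\,q}+O(\delta),\qquad \int\phi_1\,dP=r_{\bar k}^{\,q+1}+O(\delta).$$
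Let $e_t=\|Y_t-r_{\bar k}\lambda^tI\|_{\max}$. By (5) with $\phi_1$, we have $e_1=O(\delta)$. By (5) with $\phi_0$, we have $e_{t+1}\le2e_t+O(\delta)$. Thus $e_V=O(2^V\delta)\le\ell^{-2}$. ∎

## 5. The noise

The next lemma involves no geometry. Its main point is that every off-diagonal use of $S$ costs a small power of $1/K$, whereas $\lambda$ does not depend on $K$. Put $\eta=\ell^{-16}$.

**Lemma 4.** *Let $\xi_1,\dots,\xi_N$ be independent samples from a probability space $(\Omega,\nu)$. For $G\in\{A,B\}$, let $k^G$ be a fixed symmetric kernel on $\Omega$, and let $\sigma^G_0,\dots,\sigma_K^G:\Omega\to[-1,1]$ be fixed functions. Define $S,H^G,X_t,Y_t$ from them as above. Suppose that for all $G$, all $x,x'\in\Omega$ and all $1\le a\le K$:*

- **(H1)** *$|k^G|\le N^{1/12}$ and $\|k^G(x,\cdot)\|_{L^{12}(\nu)}\le3$.*
- **(H2)** *The operator on $L^2(\nu)$ with kernel $k^G$ has norm at most $\eta^{96}$.*
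- **(H3)** *$|\int k^G(x,\cdot)\,\sigma_a^G\,\varphi\,d\nu|\le N^{-4}$, both for $\varphi=k^G(x',\cdot)$ and for $\varphi=\sigma_0^G$.*
- **(H4)** *$\iint S^2\,d\nu\,d\nu\le2/K$.*

*Then $\|X_V-Y_V\|_{\max}\le\ell^{-2}$ with probability at least $1-2n^2\ell^{-m}=1-o(1)$.*

*Proof.* **Expansion.** Fix $i,j\le N$, possibly equal, and let $\Xi=(X_V-Y_V)_{ij}$. A *ladder* is a pair of walks $i=i_0,i_1,\dots,i_V$ and $j=j_0,j_1,\dots,j_V$ on $\{1,\dots,N\}$, in each of which consecutive vertices differ. Its *rungs* are the pairs $(i_t,j_t)$ with $t\ge1$. A rung is *diagonal* if $i_t=j_t$. The weight of the ladder is
$$\sigma_0^A(i_V)\,\sigma_0^B(j_V)\prod_{t=1}^VH^A_{i_{t-1}i_t}H^B_{j_{t-1}j_t}S_{i_tj_t}.$$
Then $\Xi$ is $N^{-V}$ times the total weight of the ladders that have an off-diagonal rung.

A *configuration* is a list of $m$ such ladders. It has $M=2mV$ steps, and each step *visits* the vertex where it ends. Thus $\mathbb E\,\Xi^m$ is $N^{-M/2}$ times the sum, over configurations, of the expected product of the weights.

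Call a vertex of a configuration *heavy* if it is $i$ or $j$ or is visited at least three times. Call its other vertices *light*. A light vertex meets at most four steps and two rungs. We count three kinds of defects:

- $\alpha$ is the number of *singletons*, that is, light vertices visited once.
- $\beta$ is the number of visits to heavy vertices.
- $\gamma$ is the number of *lonely* steps. A step is lonely if both its ends are light and no other step, in any of the walks, joins the same two vertices.

Put $\Delta=\alpha+\beta+\gamma$ and $z=\max(\Delta,m)$. The number $v$ of visited vertices other than $i,j$ satisfies
$$\frac{M-\beta}2\le v\le\alpha+\frac{M-\alpha-\beta}2+\frac\beta3=\frac M2+\frac\alpha2-\frac\beta6.\tag{6}$$
A *shape* is a configuration up to relabeling the vertices other than $i,j$. It comprises at most $N^v$ configurations, all with the same expected product $\mathcal I$.

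**Counting shapes.** At most $2\beta+2m$ steps have a heavy end. So at most $\gamma+2\beta+2m$ undirected edges are used exactly once. The number $E$ of distinct edges used is therefore at most $(M+\gamma+2\beta+2m)/2$.

Read the steps in order. Each is of one of three types:

1. It reaches a new vertex, other than $i,j$.
2. It leaves a light vertex along an edge already used. There are at most $4$ choices.
3. Otherwise, its end is one of at most $M+2$ known vertices.

Exactly $E-v$ steps of the third type use a new edge, and at most $\beta+2m$ use an old one. By (6), their total number is at most $\gamma/2+5\beta/2+3m\le6z$. Since $M+2\le\ell^2$,
$$\text{the number of shapes with a given }z\text{ is at most }6^M\ell^{12z}.\tag{7}$$

**Bounding one shape.** We claim that
$$|\mathcal I|\le3^MN^{\beta/12}\min\big(N^{-2\alpha},\ \eta^{3\gamma},\ \eta^{3(m-\Delta)_+}\big).\tag{8}$$

Condition on the samples at the heavy vertices. Each step factor or rung factor shares a light vertex with at most ten others. Greedy coloring splits these factors into $12$ classes, each consisting of independent factors. By Hölder's inequality, every subfamily of the factors satisfies
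$$\mathbb E\prod|f|\le\prod\|f\|_{12}.\tag{9}$$
By (H1), a step ending at a light vertex has $\|f\|_{12}\le3$, and each of the other $\beta$ steps has $\|f\|_{12}\le N^{1/12}$. This accounts for the prefactor in (8).

We obtain the three gains separately. For the first two, expand each rung factor as an average over $a$. The rungs then become weights $\sigma_a^G$ attached to individual visits.

*Singletons.* Choose at least $\alpha/2$ singletons visited at times of the same parity. No step joins two of them. Integrate over these first; by (H3), each gives a factor of size at most $N^{-4}$. Bound the remaining steps by (9). This gains $N^{-2\alpha}$.

*Lonely steps.* The ends of a lonely step and their neighbors form a set of at most $8$ vertices, which meets at most $32$ lonely steps. So we can greedily choose at least $\gamma/32$ vertex-disjoint lonely steps, no two of them joined by a step. Integrate over their ends first. Each chosen step gives an integral
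$$\iint f(y)\,k^G(y,y')\,f'(y')\,d\nu(y)\,d\nu(y'),$$
where $f$ and $f'$ are products of weights and at most three step factors each. By (H2) this has size at most $\eta^{96}\|f\|_2\|f'\|_2$. By (H1) and Hölder's inequality, the two norms cost at most $3$ per step factor. Bound the remaining steps by (9). This gains $\eta^{3\gamma}$.

*Off-diagonal rungs.* At least $(m-\Delta)_+$ of the ladders visit only light vertices and have no lonely step. Suppose such a ladder has diagonal rungs at times $t$ and $t+1$. These two rungs use up all visits to $i_t$ and $i_{t+1}$. If $t+2\le V$, then $i_{t+2}=j_{t+2}$, since otherwise the step from $i_{t+1}$ to $i_{t+2}$ would be lonely. Likewise $i_{t-1}=j_{t-1}$ if $t\ge2$. By induction all rungs are diagonal, which is excluded.

So no two consecutive rungs of such a ladder are diagonal. Since $V$ is even, at least $V/2$ of its rungs join distinct light vertices. By (H4) and $|S|\le1$, each of these has $\|f\|_{12}\le(2/K)^{1/12}$. By (9) and (1), each such ladder gains $(2/K)^{V/24}\le\eta^3$. This proves (8).

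**Summation.** Bound the minimum in (8) by the geometric mean, and use (6). One shape contributes at most
$$N^{v-M/2}|\mathcal I|\le3^MN^{-\alpha/6-\beta/12}\,\eta^{\gamma+(m-\Delta)_+}\le3^M\eta^z$$
to $\mathbb E\,\Xi^m$. By (1), $18^M=324^{Vm}\le\ell^m$. Hence (7) gives
$$\mathbb E\,\Xi^m\le18^M\sum_{z\ge m}(\ell^{12}\eta)^z\le2\ell^{-3m}.$$
Since $m$ is even, Markov's inequality and a union bound over $i,j$ finish the proof. ∎

**Lemma 5.** *In the geometric model, w.h.p. $\|X_V-Y_V\|_{\max}\le\ell^{-2}$.*

*Proof.* We apply Lemma 4 conditionally on the seeds. For any probability measure $\nu$, expanding the square gives
$$\iint S^2\,d\nu\,d\nu\le\frac1K+\max_{a\ne b}\Big|\int\sigma_a^A\sigma_b^A\,d\nu\Big|.\tag{10}$$
For $\nu=P$ the maximum is w.h.p. at most $\delta$. This is the bound on $F_0$ in Lemma 2(b), with $x$ the vector of one seed in $Q_a$.

*Low dimension.* Take $\nu=P$. Then (H1) follows from $|k|\le\sqrt d$ and (F2). The linear kernel has operator norm $d^{-1/2}\le\eta^{96}$, which is (H2). The integrand in (H3) is a product of $q+2$ odd functions on the sphere. Since $q$ is odd, its integral is zero. Finally, (10) gives (H4).

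*High dimension.* Hypothesis (H3) must hold at all points, so we pass to a finite space on which a union bound is available. Let $\Omega$ consist of $N^{10}$ independent samples from $P$, independent of the seeds. Let $\nu$ be uniform on $\Omega$. With probability at least $1-N^{-8}$, a sequence of $N$ draws from $\nu$ has no repetition. Given this, and averaging over $\Omega$, the draws are independent samples from $P$. So drawing $\xi_1,\dots,\xi_N$ from $\nu$ changes the probability in question by $o(1)$. It remains to show that $\Omega$ and the seeds satisfy (H1)–(H4) w.h.p.

Here $|k|\le1$, which gives (H1). Consider the integrals in (H3), those in (10), and the integrals $\int k^G(x,\cdot)k^G(x',\cdot)\,d\nu$, for all $x,x'\in\Omega$. There are $O(N^{20})$ of them. Apply Hoeffding's inequality conditionally on the seeds and on $x,x'$. W.h.p., each of these integrals is within $N^{-4}/2$ of the same integral against $P$. In particular (H4) holds.

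By (3), w.h.p. the fourth power of the operator norm in (H2) is at most
$$\iint\Big(\int k^G(x,\cdot)\,k^G(x',\cdot)\,d\nu\Big)^2d\nu(x)\,d\nu(x')\le4\delta^2+N^{-10}.$$
Since $\delta\le n^{-1/96}$, this proves (H2).

In (H3), the function $\phi=k^G(x,\cdot)\varphi$ is bounded by one and independent of the seeds in $Q_a$. By (4) and (3),
$$\mathbb E\Big(\int\phi\,\sigma_a^G\,dP\Big)^2\le\iint|\Gamma_{\bar k}|^q\,d\mu\,d\mu\le\delta^q+e^{-\ell^2}\le2N^{-31}.$$
By Chebyshev's inequality and a union bound, all these integrals have size at most $N^{-4}/2$, except with probability $O(N^{20+8-31})$. This proves (H3). ∎

## 6. Estimation error in low dimension

**Lemma 6.** *In low dimension, w.h.p. $\|\hat X_V-X_V\|_{\max}\le\ell^{-2}$.*

*Proof.* We work in one graph and drop the superscript $G$. Note that $\delta=d^{-1/4}$ and $\sqrt N\ge d^{12}/2$. All bounds below hold w.h.p.

**A crude embedding.** For $i\le n$ and $l\le N$, let $\theta_{il}$ be the angle between $u_i$ and $u_l$. By (F1), all these angles are at most $2\pi/3$. By Lemma 1 and Hoeffding's inequality, the frequency used in Step 1 is within $\ell/\sqrt N$ of $\Psi(\theta_{il})$. The lower bound on $\Psi'$ then gives
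$$\cos\hat\theta_{il}=\langle u_i,u_l\rangle+O(\ell/\sqrt N).$$

Let $U$ have rows $u_1^\top,\dots,u_N^\top$. Independence gives $\mathbb E\|\frac dNU^\top U-I\|_F^2\le d^2/N$, so this norm is at most $d^2/\sqrt N$. Hence $\sqrt{d/N}\,U$ is within $d^2/\sqrt N$ in operator norm of its polar factor, an isometry $T:\mathbb R^d\to\mathbb R^N$. With $\epsilon_0=d^3/\sqrt N$, we obtain
$$|\hat u_i-Tu_i|\le2d^2/\sqrt N,\qquad |\hat k_{ij}-k(u_i,u_j)|\le\epsilon_0\quad(i\ne j).\tag{11}$$
Observe that $T$ depends only on $U$, and $\hat u_i$ depends only on $U$ and $u_i$.

**A matrix product.** For $l\le N$ let $g_l=(Tu_l,\mathbf e_l)\in\mathbb R^{2N}$, where $\mathbf e_l$ is the $l$th basis vector of $\mathbb R^N$. Let $J=\operatorname{diag}(I_N,-I_N)$. Then $H_{ij}=\sqrt d\,g_i^\top Jg_j$, including when $i=j$. For $1\le a\le K$, put
$$Z_a=\sqrt{\frac dN}\sum_l\sigma_a(l)\,g_lg_l^\top,\qquad z_a=\sqrt{\frac dN}\sum_l\sigma_a(l)\,\sigma_0(l)\,g_l .$$
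Expanding the recursion gives
$$(X_V)_{ij}=K^{-V}\sum_{w\in\{1,\dots,K\}^V}\Phi^A_w(i)\,\Phi^B_w(j),\qquad \Phi_w(i)=g_i^\top JZ_{w_1}J\cdots Z_{w_{V-1}}Jz_{w_V}.\tag{12}$$
The same identities hold with hats, where $\hat g_l=(\hat u_l,\mathbf e_l)$.

**Sizes of the factors.** Condition on the seeds and fix a unit $x\in\mathbb R^d$. The variables $\sigma_a(l)\,d\langle x,u_l\rangle^2$ are independent and bounded by $d$. They are centered because $q$ is odd, and they have variance at most $3$. By Bernstein's inequality, their sum exceeds $5\sqrt{Nd}$ in size with probability at most $2e^{-3d}$. By (F3), the top left block of $Z_a$ has norm at most $10$.

The off-diagonal blocks of $Z_a$ have norm at most $\sqrt{d/N}\,\|U\|\le2$, and the last block has norm at most $1$. Next, $\sigma_a(l)\sigma_0(l)u_l$ is also centered by oddness, which gives $\mathbb E|z_a|^2\le2d$. Therefore
$$\|Z_a\|\le13,\qquad |z_a|\le d.\tag{13}$$

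**Errors in the factors.** We claim that
$$\|\hat Z_a-Z_a\|_F\le d^{-4},\qquad |\hat z_a-z_a|\le d^{-4}.\tag{14}$$
Both differences have the form
$$\sqrt{d/N}\sum_l\big(\hat\sigma_a(l)\hat t_l-\sigma_a(l)t_l\big),$$
with $t_l=g_lg_l^\top$ or $t_l=\sigma_0(l)g_l$. Neither $t_l$ nor $\hat t_l$ depends on the seeds in $Q_a$. In Euclidean norm, $|t_l|\le2$, and $|\hat t_l-t_l|\le3\epsilon_0$ by (11).

Write each of the $q+1$ factors of $\hat\sigma_a(l)\hat t_l$ as its true value plus an error, and expand. The terms with at least two errors contribute $O(\sqrt{dN}\,\epsilon_0^2)=O(d^{-5})$. Each of the $q+1$ terms with exactly one error has the form
$$\sqrt{\frac dN}\sum_l b_l\prod_{s\in Q}\bar k(u_s,u_l).$$
Here $Q\subset Q_a$ has size $q-1$, the $b_l$ do not depend on the seeds in $Q$, and $|b_l|\le3\epsilon_0$.

Condition on all latent vectors outside $Q$. By (3), we may assume $|\Gamma_{\bar k}(u_l,u_{l'})|\le\delta$ for all distinct $l,l'\le N$. By (4), the conditional second moment of the term is
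$$\frac dN\sum_{l,l'}\langle b_l,b_{l'}\rangle\,\Gamma_{\bar k}(u_l,u_{l'})^{q-1}\le9d^7\big(N^{-1}+\delta^{q-1}\big)=O(d^{-17}).$$
By Chebyshev's inequality the term has size at most $d^{-5}$. This proves (14).

**Conclusion.** By (11), (13) and (14), both $\Phi_w(i)$ and $\hat\Phi_w(i)$ have size at most $14^Vd$. Replacing their $V+1$ factors one at a time gives
$$|\hat\Phi_w(i)-\Phi_w(i)|\le(V+1)14^Vd^{-3}.$$
These bounds hold in both graphs. So (12) and (1) give $\|\hat X_V-X_V\|_{\max}\le2(V+1)196^Vd^{-2}\le\ell^{-2}$. ∎

## 7. Recognizing the correct permutation

**Lemma 7.** *W.h.p., the identity is the only permutation $\omega$ with $\operatorname{val}(\omega)>r_0n/2$.*

*Proof.* Given $\xi_i$, the terms $(A_{il}-p)(B_{il}-p)$, $l\ne i$, are independent with mean $r_h\ge r_0$. Hoeffding's inequality gives $\operatorname{val}(\mathrm{id})>r_0n/2$ w.h.p.

Put $r_1=r_0/8$ and $\zeta=(r_1\ell)^{-m}$. Note that $\zeta$ tends to zero faster than any power of $1/n$. Call a set $W$ of vertices *good* if
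$$\mu\Big\{x:\sum_{l\in W}c_l\,h(x,u_l^A)>r_1n\Big\}\le\zeta\qquad\text{for every }c\in[-1,1]^W.$$
Subsets of a good set are good.

We first show that w.h.p. the whole vertex set is good. Let $b(x)=n^{-1/2}(h(x,u_l^A))_{l\le n}$, so that $|b(x)|\le1$. For independent $x,x'\sim\mu$, Hoeffding's inequality and (3) give $|\langle b(x),b(x')\rangle|\le2\delta$, except with probability $2e^{-\ell^2}$. Hence $\mathbb E\langle b(x),b(x')\rangle^m\le\ell^{-3m}$. By Markov's inequality, w.h.p. the average over $x,x'$ alone is at most $\ell^{-2m}$. In that case, every $w$ with $|w|\le1$ satisfies
$$\mathbb E_x\langle w,b(x)\rangle^m=\big\langle w^{\otimes m},\mathbb E_x\,b(x)^{\otimes m}\big\rangle\le\big(\mathbb E_{x,x'}\langle b(x),b(x')\rangle^m\big)^{1/2}\le\ell^{-m}.$$
Markov's inequality with $w=c/\sqrt n$ shows that the vertex set is good.

Now fix $\omega\ne\mathrm{id}$, and let $t$ be the number of points it moves. Taking alternate points on its cycles gives a set of at least $t/3$ points that is disjoint from its image. Let $D$ be a subset of size $\lceil r_1t\rceil$, and let $W$ be the complement of $D\cup\omega^{-1}(D)$. At most $3r_1n$ vertices lie outside $W$. So $\operatorname{val}(\omega)>r_0n/2=4r_1n$ implies
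$$\sum_{l\in W}(B_{\omega(i)\omega(l)}-p)\,h(u_i^A,u_l^A)>r_1n\qquad\text{for every }i\in D.\tag{15}$$

Condition on all $\xi_l$ with $l\notin D$. This fixes the entries of $B$ in (15), and it determines whether $W$ is good. The events in (15) are then independent over $i\in D$. If $W$ is good, each has probability at most $\zeta$. So the probability that the vertex set is good and $\operatorname{val}(\omega)>r_0n/2$ is at most $\zeta^{r_1t}$.

At most $n^t$ permutations move exactly $t$ points, and $\sum_{t\ge2}(n\zeta^{r_1})^t=o(1)$. ∎

**Proof of the Theorem.** By Lemmas 3, 5 and 6, for the correct guess we have w.h.p.
$$\|\hat X_V-r_{\bar k}\lambda^VI\|_{\max}\le3\ell^{-2}.$$
Since $r_{\bar k}\lambda^V\ge1/\ell$, every row of $\hat X_V$ has its unique maximum on the diagonal. So $\pi_*$ is a candidate. By Lemma 7, w.h.p. it has a larger value than every other permutation, and the algorithm returns it. The running time was bounded in Section 2. ∎
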